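\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\xoreq}{\mathrel{{\oplus}{=}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{Testing the Structure of Bounded Degree Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

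\begin{document}
\maketitle

\begin{abstract}
In the \emph{structure testing} problem, a distribution $P$ over $\{0,1\}^n$ is promised to be a Bayesian network on an unknown DAG of in-degree $d$. One must tell from samples whether $P$ is Markov with respect to some DAG in a given family, or is $\eps$-far in total variation from all such distributions. Bhattacharyya, Canonne and Yang raised this problem and solved it for the empty graph, where $\tilde\Theta(2^{d/2}n/\eps^2)$ samples are needed. We prove that every family of DAGs of in-degree at most $d$ can be tested with $\tilde O(2^{d/2}n/\eps^2+2^dn/\eps)$ samples, and that this is optimal already for testing whether the in-degree is at most $d-1$. Thus for small $\eps$ no graphical property is harder than independence, while for constant $\eps$ testing the degree is as hard as learning the network. We also show that forests, and all other families of constant in-degree smaller than $d$, have sample complexity $\tilde\Theta(2^{d/2}n/\eps^2)$.
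\end{abstract}

\section{Introduction}

A Bayesian network (or \emph{Bayes net}) describes a high-dimensional distribution by a directed acyclic graph (DAG), together with a table of conditional probabilities at each node. Often it is the graph that one cares about, since it says which variables act on which and how sparse a model the data admit. The tables, which have up to $2^dn$ entries when the in-degree is $d$, are then a nuisance. Can one answer questions about the graph without paying to learn the tables?

Bhattacharyya, Canonne and Yang \cite{BCY22} proposed to study this as a property testing problem. A \emph{graphical property} is a nonempty family $\cH$ of DAGs on $n$ nodes with in-degree at most $d$. A tester for $\cH$ receives i.i.d.\ samples from a distribution $P$ on $\{0,1\}^n$, which is promised to be a Bayes net on some unknown DAG of in-degree at most $d$. With probability $2/3$, it must accept if $P$ is Markov with respect to a member of $\cH$, and reject if $P$ is $\eps$-far in total variation from every such distribution. When $\cH$ consists of all DAGs of in-degree at most $k$, we speak of \emph{testing degree $k$}.

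The case $k=0$ is independence testing, whose sample complexity was shown in \cite{BCY22} to be $\tilde\Theta(2^{d/2}n/\eps^2)$. Other properties, among them having degree $k$ and being a forest, were left open. To our knowledge, the only general upper bound for them is the cost of learning $P$, namely $\tilde O(2^dn/\eps^2)$ \cite{CDKS20}. Our main result determines the worst-case cost of testing a graphical property. Throughout, $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ hide factors polynomial in $d$ and $\log(n/\eps)$. Lower bounds assume that $n$ is large, $d\le n^c$ and $\eps\le c$, for an absolute constant $c>0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Every graphical property of degree-$d$ Bayes nets can be tested with
\[
\tilde O\left(\frac{2^{d/2}\,n}{\eps^2}+\frac{2^d\,n}{\eps}\right)
\]
samples. Up to the hidden factors, this many samples are necessary for testing degree $d-1$.
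\end{theorem}

No faithfulness, positivity or ordering assumption is made. For $\eps\le2^{-d/2}$, the theorem says that every property is as cheap as independence. The algorithm even \emph{finds} a DAG that fits $P$ to accuracy $\eps$, with a factor of about $2^{d/2}$ fewer samples than learning takes. For constant $\eps$ the picture is reversed: deciding whether one parent per node can be spared costs as much as learning. Our second result describes how the cost grows with $k$.

\begin{theorem}\label{thm:k}
For $0\le k<d$, testing degree $k$ requires $\tilde\Omega(2^{d/2}n/\eps^2+2^kn/\eps)$ samples. Every family of degree-$k$ DAGs requires $\tilde\Omega(2^{d/2}n/\eps^2)$ samples, and can be tested with
\[
\tilde O\left(\min\left\{\frac{2^{(d+k)/2}\,n}{\eps^2},\ \frac{2^{\max(k,d/2)}\,n^2}{\eps^2}\right\}\right)
\]
samples.
\end{theorem}

In particular, being a forest ($k=1$) has sample complexity $\tilde\Theta(2^{d/2}n/\eps^2)$. Together, the two theorems are tight for testing degree $k$ when $k=O(\log d)$, when $k\ge d-O(\log d)$, and for all $k$ when $\eps\le2^{-d/2}$. In the remaining cases they show that the exponential dependence is $2^{\max(k,d/2)}$, with a phase transition at $k=d/2$, but they leave a gap of at most a factor $n/\eps$, which we do not close. Our results concern samples only; the testers enumerate graphs and are not time-efficient.

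\subsection{Related Work}

The closest work is \cite{BCY22}. Arora, Bhattacharyya, Canonne and Yang \cite{ABCY23} later studied degree testing \emph{without} a promise on $P$, where the answer is $\tilde\Theta(2^{n/2}/\eps^2)$. Neykov, Lu and Liu \cite{NLL19} test properties of undirected graphical models under a lower bound on the signal strength.

Identity and closeness testing of Bayes nets were introduced in \cite{CDKS20,DP17}, under assumptions such as a common graph or non-degeneracy. These assumptions were removed by Canonne and Yang \cite{CY24} and by Canonne, Pote, Scarlett and Yang \cite{CPSY26}; the latter test closeness with $\tilde O(2^{3d/4}n/\eps^2+n^2/\eps^4)$ samples. A single conditional independence relation can also be tested with polynomially fewer samples than learning takes \cite{CDKS18,SST25}. Since the Markov property is a conjunction of such relations, one might expect structure testing to cost $2^{(1-\Omega(1))d}\poly(n/\eps)$ as well. Theorem~\ref{thm:main} rules this out.

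Our lower bound combines moment matching, as used for entropy estimation \cite{VV11,WY16}, with reversible computation \cite{Bennett73} and private circuits \cite{GMW87,ISW03,DDF14}. It is unconditional. Our upper bounds start from the testing-by-learning framework of \cite{ADK15}. The trade-off behind the bound $2^{(d+k)/2}n/\eps^2$ parallels the one found for tolerant testing of unstructured distributions in \cite{CJKL22}.

\subsection{Our techniques}

\noindent\textit{Upper bounds.} The tester of \cite{BCY22} looks at $d+1$ variables at a time. This works because a product distribution is Markov with respect to the unknown graph $G$ of $P$. A general candidate graph $H$ need not even share a topological order with $G$, so we use a global statistic.

We first spend $\tilde O(2^dn/\eps)$ samples to estimate the tables of every graph, to Hellinger accuracy only about $\sqrt\eps$. At this scale the Bayes nets on a fixed graph are within about $\eps$ of an affine space, in a weighted $\ell_2$ norm that discounts points with poorly estimated table entries. So $P$ nearly lies in a known space of dimension $O(2^dn)$, and its distance to the affine space of $H$ is the norm of a mean vector. That norm can be tested with failure probability $e^{-u}$ from about $\sqrt{2^dnu}/\eps^2$ samples. Taking $u=\tilde O(n)$ pays for a union bound over all pairs $(G,H)$.

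For sparse properties we learn one hypothesis $Q$ and try to refute it, by building a predictor for each node that slightly outperforms $Q$. The predictor needs the probabilities of parent configurations that are too rare to be observed. We read these off $Q$, and check them by collision tests on partitions with short descriptions.

\medskip
\noindent\textit{Lower bound.} It is hard to tell from few samples whether a hidden set $X$ is small or large. We turn this into a question about structure. A reversible circuit connects a uniform element of $X$, at one end, to a string satisfying many parity checks of weight $k+2$, at the other. If $X$ is small, we run the circuit forwards: it compresses the element and uses the freed bits to satisfy the checks, and no node needs many parents. If $X$ is large, we run it backwards, and the checks must be imposed directly, with $k+1$ parents each.

Every wire of the circuit is a visible variable, so we must hide the direction in which it ran. We secret-share the computation, reversibly, and mask each share with a random table. A few samples then expose only a few shares. The same privacy property shows that the backward distribution has the $(k+1)$-wise marginals of a distribution with larger entropy. This keeps it away from \emph{all} degree-$k$ Bayes nets.

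\section{Preliminaries}

We assume $n>d\ge1$ and $\eps\le1/2$, and set
\[
D:=2^dn,\qquad L:=\lceil C_0\,d\log(n/\eps)\rceil
\]
for a large absolute constant $C_0$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $C_0$. Thus $L$ exceeds each of them, and $2^{-L}$ is negligible against any fixed polynomial in $n^d$, $1/\eps$ and $L$. We ignore the rounding of sample sizes.

\smallskip
\noindent\textbf{Bayesian networks.} Degree always means in-degree, and $\Pi_i$ is the set of parents of node $i$. We write $\cM(G)$ for the set of distributions $\prod_ip_i(x_i\mid x_{\Pi_i})$ that factorize over the DAG $G$, and $\cB_k$ for the union of $\cM(G)$ over all $G$ of degree at most $k$. There are at most $e^{nL/2}$ degree-$d$ DAGs, even when each is counted with all its topological orders.

\smallskip
\noindent\textbf{Distances between distributions.} We use $\TV(P,Q)=\sum_x(P(x)-Q(x))_+$, the Hellinger distance given by $\dH^2(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$, and $d_{\chi^2}(P,Q)=\sum_x(P(x)-Q(x))^2/Q(x)$. Recall that $\dH^2\le\TV\le\sqrt2\dH$.

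\smallskip
\noindent\textbf{Tools from previous work.} We rely on three known results.

\begin{theorem}[\cite{Birge06}]\label{thm:birge}
Given a finite set $\mathcal F$ of distributions and $O((1+\log|\mathcal F|)/\beta)$ samples from $P$, one can select $Q\in\mathcal F$ such that $\dH^2(P,Q)\lesssim\beta+\min_{F\in\mathcal F}\dH^2(P,F)$ with probability $0.99$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{DKW18}}]\label{thm:dkw}
For a known $Q$ on $K$ points, $O(\sqrt K/\eta^2)$ samples from $P$ distinguish $d_{\chi^2}(P,Q)\le\eta^2/2$ from $\dH(P,Q)\ge\eta$ with probability $2/3$.
\end{theorem}

\begin{theorem}[\cite{Burkholder73}]\label{thm:burk}
If $(M_i)_{i\le n}$ is a martingale with $M_0=0$ and $\lambda>0$, then
$\Pr[\sum_i(M_i-M_{i-1})^2>\lambda^2]\le3\,\E|M_n|/\lambda$.
\end{theorem}

We also need a form of Hellinger subadditivity \cite{Jayram09,DP17}, and a consequence of the median-of-means analysis of Lugosi and Mendelson \cite{LM19}. Both are proved in Appendix~\ref{app:deferred}.

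\begin{lemma}\label{lem:chain}
Let $h_i^2(x)$ be the squared Hellinger distance between the laws of $x_i$ given $x_{<i}$ under $P$ and under $Q$. Then $\TV(P,Q)^2\lesssim\E_P\sum_ih_i^2$.
\end{lemma}

\begin{lemma}\label{lem:mean}
Let $Y\in\mathbb R^K$ have mean $\mu$ and covariance matrix of operator norm $O(1)$. For $\eta\le1\le u$, one can distinguish $\|\mu\|_2\le\eta$ from $\|\mu\|_2\ge2\eta$ with probability $1-e^{-u}$, using $O((\sqrt{Ku}+u)/\eta^2)$ samples of $Y$.
\end{lemma}

\section{Upper Bound for Structure Testing}\label{sec:ub}

The upper bound of Theorem~\ref{thm:main} follows from the next statement: to test $\cH$, accept if and only if some member of $\cH$ is output.

\begin{theorem}\label{thm:ub}
There is an algorithm that takes $\tilde O(2^{d/2}n/\eps^2+2^dn/\eps)$ samples from $P\in\cB_d$ and outputs a set of degree-$d$ DAGs, such that
(i)~each fixed degree-$d$ DAG $H$ with $P\in\cM(H)$ is output with probability at least $9/10$, and
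(ii)~with probability at least $9/10$, every $H$ that is output satisfies $\TV(P,\cM(H))<\eps$.
\end{theorem}

\paragraph{The pilot estimate.} Let $\gamma:=\eps/L^3$ and take $m:=2C_1LD/\gamma$ samples, where $C_1$ is a large constant. Fix a node $i$ and a set $\Pi$ of at most $d$ other nodes. Let $N_{\pi,b}$ count the samples with $x_\Pi=\pi$ and $x_i=b$, and put
\[
\hat P(\pi,b):=\frac{N_{\pi,b}+L}m,\qquad \hat P(\pi):=\hat P(\pi,0)+\hat P(\pi,1),\qquad q(b\mid\pi):=\frac{\hat P(\pi,b)}{\hat P(\pi)}.
\]
By Bernstein's inequality, with probability $0.99$ we have, for all $i,\Pi,\pi,b$,
\begin{equation}\label{eq:pilot}
|P(\pi,b)-\hat P(\pi,b)|\lesssim\sqrt{L\hat P(\pi,b)/m},\qquad\text{and so}\qquad P(\pi,b)\lesssim\hat P(\pi,b).
\end{equation}
We condition on this. Let $t^*(\pi,b):=P(b\mid\pi)/q(b\mid\pi)-1$, or $0$ if $P(\pi)=0$. Then
\begin{equation}\label{eq:tv}
t^*(\pi,b)^2\le v(\pi,b):=\frac{C_1L}{m\hat P(\pi,b)}.
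\end{equation}
If $P(\pi)\ge\hat P(\pi)/2$, this is immediate from \eqref{eq:pilot}. Otherwise \eqref{eq:pilot} forces $\hat P(\pi)\lesssim L/m$, so that $q(b\mid\pi)\gtrsim1$, $|t^*|\lesssim1$ and $v\gtrsim C_1$.

For a degree-$d$ DAG $G$, define
\[
Q_G(x):=\prod_iq(x_i\mid x_{\Pi_i}),\qquad V_G(x):=\sum_iv(x_{\Pi_i},x_i),\qquad \cE_G:=\{x:V_G(x)\le1/L\}.
\]
Let $T_G$ be the linear space of arrays $t=(t_i(\pi,b))$, one entry for each table entry of $G$, such that $\sum_bq(b\mid\pi)t_i(\pi,b)=0$ for all $i,\pi$. It has dimension at most $D$ and contains $t^*$. We write
\[
t_i(x):=t_i(x_{\Pi_i},x_i),\qquad t(x):=\sum_it_i(x),\qquad\|t\|_*^2:=\sum_{i,\pi,b}\hat P(\pi,b)\,t_i(\pi,b)^2 .
\]
By \eqref{eq:pilot}, \eqref{eq:tv} and Markov's inequality, for every $G$,
\begin{equation}\label{eq:small}
\|t^*\|_*^2\le\gamma,\qquad\E_PV_G\lesssim\gamma,\qquad P(\cE_G^c)\lesssim L\gamma.
\end{equation}

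\begin{lemma}[Linearization]\label{lem:lin}
If $P\in\cM(G)$, there is a set $\cN\subseteq\cE_G$ with $P(\cN),Q_G(\cN)\le e^{-L}$ such that, on $\cE_G\setminus\cN$,
\[
P\asymp Q_G,\qquad t^*(x)^2\lesssim LV_G(x),\qquad\left|\frac{P(x)}{Q_G(x)}-1-t^*(x)\right|\lesssim LV_G(x).
\]
\end{lemma}

\begin{proof}
We have $P=Q_G\prod_i(1+t_i^*)$. Under $Q_G$, taken in topological order, the $t_i^*$ are martingale differences. By \eqref{eq:tv} their squares sum to at most $V_G$. Their conditional variances sum to at most $2V_G$, because $\sum_bq(b\mid\pi)v(\pi,b)\le2\min_bv(\pi,b)$. The inequality $e^{y-y^2/2}\le1+y+y^2/2$ then gives, as in \cite{BT08}, that $\E_{Q_G}\exp(\lambda t^*-\frac32\lambda^2V_G)\le1$ for all real $\lambda$. Hence
\begin{equation}\label{eq:mgf}
\E_{Q_G}\big[e^{\lambda t^*}\one\{V_G\le s\}\big]\le e^{3\lambda^2s/2}.
\end{equation}
Let $\cN:=\{x\in\cE_G:t^*(x)^2>48LV_G(x)\}$. By \eqref{eq:mgf}, the part of $\cN$ with $s/2<V_G\le s$ has $Q_G$-mass at most $2e^{-4L}$. Since $V_G\ge1/m$, there are $O(L)$ such ranges, and $Q_G(\cN)\le e^{-3L}$. As $P\le e^{t^*}Q_G$, Cauchy--Schwarz and \eqref{eq:mgf} give $P(\cN)\le e^{-L}$. On $\cE_G$ each $|t_i^*|$ is at most $1/2$, so $e^{t^*-V_G}\le P/Q_G\le e^{t^*}$. Outside $\cN$ we also have $|t^*|\le7$, and the three estimates follow.
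\end{proof}

\paragraph{The statistic.} Let $\omega_G:=Q_G\cdot(1+V_G/\gamma)\one_{\cE_G}$. If $P\in\cM(G)$, then Lemma~\ref{lem:lin} and \eqref{eq:small} give $\sum_x\omega_G(x)\le C_2$ for an absolute constant $C_2$. Call $G$ \emph{admissible} if this inequality holds; the algorithm can check it.

Fix admissible $G$ and $H$. Restrict all functions to $\cE:=\cE_G\cap\cE_H$ and give them the Hilbert norm
\[
\|\nu\|^2:=\sum_{x\in\cE}\frac{\nu(x)^2}{\omega_G(x)+\omega_H(x)}.
\]
By Cauchy--Schwarz, $\sum_{x\in\cE}|\nu(x)|\lesssim\|\nu\|$. Let $\mathsf A$ be the orthogonal projection onto the span of the functions $Q_G\cdot(1+t)$, $t\in T_G$, and $Q_H\cdot(1+t)$, $t\in T_H$. The map
\[
\nu\ \mapsto\ \min_{t\in T_H}\ \|\mathsf A\nu-Q_H\cdot t\|^2+\gamma\|t\|_*^2
\]
is a positive semidefinite quadratic form of rank at most $2D+2$, and is at most $\|\nu\|^2$. We may therefore write it as $\|\Lambda\nu\|_2^2$, for a linear contraction $\Lambda=\Lambda_{G,H}$ with values in $\mathbb R^{2D+2}$.

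\paragraph{The algorithm.} Let $\eta:=C_3L\gamma$ for a large constant $C_3$, and $u:=2nL$.
\begin{enumerate}
\item Compute the pilot estimate, then draw $O((\sqrt{Du}+u)/\eta^2)$ fresh samples.
\item For each admissible pair $(G,H)$, run the test of Lemma~\ref{lem:mean} on the vectors $\Lambda_{G,H}(\delta_x-Q_H)$. Here $x$ ranges over the fresh samples and $\delta_x$ is the point mass at $x$.
\item Output each admissible $H$ for which the test reports a small mean for every admissible $G$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The sample complexity is as claimed. Fix a DAG $F$ with $P\in\cM(F)$, let $\cN$ be its set from Lemma~\ref{lem:lin}, and let $P':=P\one_{\cN^c}$. Consider any admissible pair with $F\in\{G,H\}$, and let $t^*\in T_F$ be as above. On $\cN$ we have $t^*(x)^2\le nV_F(x)\le n$, so Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:rem}
\|P'-Q_F(1+t^*)\|^2\lesssim\sum_{x\in\cE_F}\frac{L^2V_F^2\,Q_F}{1+V_F/\gamma}+ne^{-L}\le L^2\gamma^2\sum_x\omega_F(x)+ne^{-L}\lesssim L^2\gamma^2 .
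\end{equation}
With probability $0.99$ no fresh sample falls in $\cN$. The tests then behave as if they were run on the vectors $\Lambda(\one\{x\notin\cN\}\delta_x-Q_H)$, which have mean $\mu:=\Lambda(P'-Q_H)$. These vectors have bounded covariance. Indeed, for a unit vector $w$, the function $g(x):=\langle w,\Lambda\delta_x\rangle$ satisfies $\sum_{\cE}g^2(\omega_G+\omega_H)\le1$, and $P'\lesssim\omega_F$ on $\cE$. By a union bound, with probability $0.99$ the tests are correct for all pairs containing $F$.
\begin{itemize}
\item \textit{Completeness.} Take $F=H$. Choosing $t=t^*$ in the definition of $\Lambda$, we get $\|\mu\|_2\le\eta$ for every $G$, by \eqref{eq:rem} and \eqref{eq:small}. So $H$ is output.

\item \textit{Soundness.} Take $F=G$ to be a degree-$d$ graph of $P$, and suppose that $H$ is output, so that $\|\mu\|_2<2\eta$. By \eqref{eq:rem}, $\|P'-\mathsf AP'\|\lesssim L\gamma$. Hence some $t\in T_H$ satisfies
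\[
\sum_{x\in\cE}|P'-Q_H(1+t)|\lesssim L\gamma,\qquad\|t\|_*^2\lesssim L^2\gamma .
\]
Obtain $\bar t$ from $t$ by setting the pair $t_i(\pi,\cdot)$ to zero whenever one of its entries exceeds $1/2$ in absolute value. Then $Q':=Q_H\prod_i(1+\bar t_i)$ belongs to $\cM(H)$. Let $Z:=\sum_i(\bar t_i^2+|t_i-\bar t_i|)$. For a pair that was set to zero, the two numbers $\hat P(\pi,b)|t_i(\pi,b)|$ are equal, so each is at most $2\sum_b\hat P(\pi,b)t_i(\pi,b)^2$. By \eqref{eq:pilot}, $\E_PZ\lesssim\|t\|_*^2$. Moreover $Q'\ge Q_He^{t-Z}\ge Q_H(1+t)e^{-Z}$, which gives $P-Q'\le|P-Q_H(1+t)|+ZP$. Therefore
\[
\TV(P,Q')\le P(\cE^c)+P(\cN)+O(L\gamma)+\E_PZ\lesssim L^2\gamma=\eps/L.\qedhere
\]
\end{itemize}
\end{proof}

\section{The $\tilde\Omega(2^kn/\eps)$ Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $n$ be large, $0\le k<d\le n^c$ and $\eps\le c$. Testing whether a degree-$d$ Bayes net has degree $k$ requires $\tilde\Omega(2^{d/2}n/\eps^2+2^kn/\eps)$ samples.
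\end{theorem}

The first term comes from a variant of the construction of \cite{BCY22}, and is proved in Appendix~\ref{app:lb}. It dominates, up to $\poly(L)$, if $\eps<2^{-d}$ or $2^k\le\poly(L)$. So we assume that $\eps\ge2^{-d}$, which gives $L\le n^{3c}$, and that $k$ exceeds a large multiple of $\log L$.

\subsection{The construction}

\paragraph{Sets of hidden size.} We begin with a standard moment matching argument \cite{VV11,WY16}. Polynomials in the reciprocal of a set size are used similarly in \cite{Zhandry12}.

\begin{lemma}\label{lem:sets}
There are $q,N\le\poly(L)$, with $q$ a power of two, an integer $\theta$, and two laws $\nu_{\rm yes},\nu_{\rm no}$ on nonempty product sets $X=X_1\times\dots\times X_N\subseteq[q]^N$, with the following properties. Under $\nu_{\rm yes}$ we always have $|X|\le2^\theta$, and under $\nu_{\rm no}$ we always have $|X|\ge2^{\theta+2}$. The two resulting laws of $L$ independent uniform draws from $X$ are within total variation $2e^{-L}$.
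\end{lemma}

\begin{proof}
Let $\ell_0:=4L^2$ and $q\asymp L^5$. We claim that no polynomial $p$ of degree at most $L$ has $|p(1/\ell)-\log_2\ell|<1/4$ for all integers $\ell_0\le\ell\le q$. Suppose one does, and let $B$ be the maximum of $|p|$ on $[1/q,1/\ell_0]$. Markov's inequality for polynomials gives $|p'|\le4L^2\ell_0B$ on this interval. Each point of the interval is within $1/(2\ell_0^2)$ of some $1/\ell$, so $B\le2\log_2q+B/2$. Then $|p(1/q)-p(2/q)|\le64L^4(\log_2q)/q<1/2$, a contradiction.

By linear programming duality, there are two laws of $\ell\in\{\ell_0,\dots,q\}$ that agree on $\E\ell^{-j}$ for all $j\le L$, while their values of $\E\log_2\ell$ differ by at least $1/2$. For each law, draw $X_1,\dots,X_N$ independently, each a uniform subset of $[q]$ of random size $\ell$. Given $\ell$, the probability that $L$ draws from $X_i$ form a given sequence with $j$ distinct values is $\ell^{-L}\binom\ell j/\binom qj$. This is a polynomial of degree at most $L$ in $1/\ell$, so the draws have the same law in both cases. Take $N:=L^2$, and let $\theta$ be an integer nearest to the midpoint of the two means of $\log_2|X|$. By Hoeffding's inequality each size requirement fails with probability at most $e^{-L}$, and we condition on it.
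\end{proof}

\paragraph{A reversible circuit.} We use five registers. The registers $S$, $V$ and $U$ have $n_S:=N\log_2q$, $n_V:=n_S+L$ and $n_U:=n_V-\theta$ bits. The register $M$ has $k+1$ \emph{partner} bits for each bit of $(S,U)$, and $K$ is work space. Let $\rank(s)\in\{0,\dots,|X|-1\}$ be the lexicographic position of $s$ in $X$, or $0$ if $s\notin X$. Define
\begin{align*}
f(s,u)&:=(\rank(s)+|X|u)\bmod2^{n_V},\\
f'(v)&:=\big(\text{the element of $X$ of rank }v\bmod|X|,\ \ \lfloor v/|X|\rfloor\bmod2^{n_U}\big).
\end{align*}
The circuit performs three steps:
\[
V\xoreq f(S,U);\qquad(S,U)\xoreq f'(V);\qquad\text{XOR into each bit of $(S,U)$ its partners.}
\]
We build it from \emph{product gates} $z\xoreq xy$, where $z\notin\{x,y\}$ and $x=y$ is allowed, and \emph{constant gates} $z\xoreq\kappa$. To do so, XOR the $Nq$-bit description of $X$ into $K$ at the start and again at the end. In between, evaluate $f$ and $f'$ by computing in $K$, copying the result and uncomputing \cite{Bennett73}. This takes $\poly(L)$ gates, and \emph{only the constants $\kappa$ depend on $X$}. The circuit is a bijection that preserves the set $\{K=0\}$ and acts on it as described.

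The input bits of $S,V,K$ are the \emph{left terminals}, and the output bits of $S,U,M,K$ are the \emph{right terminals}. Let $\mathcal C$ be the set of values of $(S,U,M)$ in which each bit of $(S,U)$ is the XOR of its partners. We consider three random runs, in each of which the listed registers are independent.
\begin{itemize}
\item The \emph{yes run}, for $|X|\le2^\theta$: at the input, $S$ is uniform on $X$, $U$ and $M$ are uniform, and $V=K=0$.
\item The \emph{no run}, for $|X|\ge2^{\theta+2}$: at the output, $(S,U,M)$ is uniform on $\mathcal C$, $V$ is uniform, and $K=0$.
\item The \emph{reference run}, for $|X|\ge2^{\theta+2}$: as the yes run, except that the input $S$ has the law that it has in the no run.
\end{itemize}
We write $\Ent$ for Shannon entropy in bits.

\begin{fact}\label{fact:runs}
(a) In the yes and no runs, the left terminals $V,K$ are zero, and the left terminal $S$ is within total variation $2^{-L}$ of uniform on $X$. The right terminals are independent of it and uniform on $\mathcal C\times\{0\}$.

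(b) Any $k+1$ terminals have the same joint law in the no run and in the reference run. The entropy of the input is at least one bit larger in the reference run.
\end{fact}

\begin{proof}
In the yes run $|X|2^{n_U}\le2^{n_V}$, so $f'(f(S,U))=(S,U)$ and the second step clears $(S,U)$. In the no run $|X|2^{n_U}\ge2^{n_V}$, so $f(f'(v))=v$ for all $v$. Running backwards from a uniform $v$, we find $(S,U)=f'(v)$ and $V=0$ at the input. As $2^{n_V}\ge2^L|X|$, this proves (a), and shows that no value of $S$ has probability above $2/|X|$.

In the no and reference runs, $M$ is uniform and independent of all other registers until the third step. So any $k+1$ output bits of $(S,U,M)$ are uniform and independent of the left terminals, which have the same law in both runs. Finally, the no run has entropy $n_V+|M|$, and the reference run has entropy $\Ent(S)+n_U+|M|\ge(\theta+1)+n_U+|M|=n_V+|M|+1$.
\end{proof}

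\paragraph{Secret sharing.} We now run the circuit among $L$ parties, using a reversible form of the protocols of \cite{GMW87,ISW03}. Each bit $z$ is held as shares with $z_1\oplus\dots\oplus z_L=z$, and the input is shared uniformly at random.
\begin{itemize}
\item A gate $z\xoreq\kappa$ becomes the updates $z_i\xoreq\kappa_i$, where $(\kappa_i)$ is a fixed sharing of $\kappa$.
\item A gate $z\xoreq xy$ becomes the updates $z_i\xoreq x_iy_i$ and, for each ordered pair $i\ne j$, the two updates $z_i\xoreq\rho$ and $z_j\xoreq\rho\oplus x_iy_j$. Here $\rho$ is a fresh uniform bit owned by party $i$.
\item At the end, each bit is \emph{refreshed} by the same updates with the products left out.
\end{itemize}
The \emph{transcript} has a node for each bit $\rho$ and for each successive value of each share, owned by the corresponding party. For each terminal, with shares $z_1,\dots,z_L$ at its end of the circuit, it also has nodes for the prefix sums $z_1\oplus\dots\oplus z_i$, $2\le i\le L$. These are owned by the terminal, and the last one is its value.

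\begin{lemma}[Privacy]\label{lem:privacy}
Fix the input, a set $I\subsetneq[L]$ of parties and a set $O$ of terminals. The joint law of the nodes owned by $I$ and $O$ depends only on the values of the terminals in $O$ and on the shares $(\kappa_i)_{i\in I}$ of the constants.
\end{lemma}

\begin{proof}
First reveal the initial shares of $I$, and all initial shares of the left terminals in $O$. Since $I\ne[L]$, their law depends only on the values of those terminals. Next reveal the other nodes of $I$ in order. A bit $\rho$ owned by $I$ is uniform given what has been revealed. So is the result of an update of a share of $I$ by a bit $\rho$ owned outside $I$. Every other node of $I$ is a function of revealed nodes and of $(\kappa_i)_{i\in I}$.

In the final refresh, the bits $\rho$ of the pairs outside $I$ affect no revealed node. They make the final shares outside $I$ of each bit uniform subject to their sum, independently across bits. For a right terminal in $O$, this sum is determined by its value and the shares of $I$.
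\end{proof}

\paragraph{Masking.} Let $g_0\le\poly(L)$ be the number of nodes owned by parties, and $b:=\lceil\log_2(4L^2g_0)\rceil$. For each such node $z$, add $b$ new nodes holding a fresh uniform \emph{tag} $\tau_z$, and replace $z$ by $z\oplus h_z(\tau_z)$, where $h_z\colon\{0,1\}^b\to\{0,1\}$ is a fixed table.

An \emph{instance} consists of the set $X$, the sharings of the constants, and the tables $h_z$. In a random yes (resp.\ no) instance, $X$ is drawn from $\nu_{\rm yes}$ (resp.\ $\nu_{\rm no}$), and the sharings and tables are uniform and independent. A \emph{sample} of the instance is a masked transcript of the yes (resp.\ no) run.

\begin{definition}[Hard distributions]\label{def:hard}
Let $k':=k-5b-\log_2q-5$. A yes (resp.\ no) \emph{gadget} is specified by $2^{k'}$ independent random yes (resp.\ no) instances. It has a \emph{switch} node, equal to $1$ with probability $\alpha$. If the switch is $0$, all nodes of the gadget are $0$. Otherwise $k'$ nodes hold a uniform \emph{pointer} to one of the instances, and the remaining nodes hold a sample of that instance.

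Let $g$ be the number of nodes of a gadget, so that $L\le g\le\poly(L)\le n^{1/8}$, and set $\alpha:=C_4g^7\eps/n$ for a large constant $C_4$. The distribution $P_{\rm yes}$ (resp.\ $P_{\rm no}$) is the product of $\lfloor n/g\rfloor$ independently drawn yes (resp.\ no) gadgets, padded with zeros.
\end{definition}

Since $2^{k'}/\alpha\ge2^kn/(\eps\poly(L))$, Theorem~\ref{thm:lb} follows from the next three lemmas.

\begin{lemma}[Degrees]\label{lem:deg}
We always have $P_{\rm yes}\in\cB_k$ and $P_{\rm no}\in\cB_{k+1}$.
\end{lemma}

\begin{lemma}[Indistinguishability]\label{lem:indist}
The laws of $2^{k'}/\alpha$ samples from a random $P_{\rm yes}$ and from a random $P_{\rm no}$ are within total variation $1/10$.
\end{lemma}

\begin{lemma}[Distance from degree $k$]\label{lem:far}
We always have $\TV(P_{\rm no},\cB_k)\ge\eps$.
\end{lemma}

\subsection{The Degrees of the Hard Distributions (Lemma~\ref{lem:deg})}

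For fixed bits $\rho$, every update is invertible, and the protocol maps the sharings of an input bijectively onto the sharings of its output. So the final sharing is also uniform and independent of the bits $\rho$, and a transcript can be generated from either end. We start from the left for the yes run, and from the right for the no run.

First generate the terminals at the starting end. For each of them, draw $z_2,\dots,z_L$ uniformly, and compute the prefix sums downwards until $z_1$ is reached. The other bits at that end are uniform and independent, so all their shares are uniform. Then draw the bits $\rho$, perform or undo the updates one at a time, and compute the prefix sums at the other end.

Apart from the starting terminals, each node is thus either uniform or a function of at most four earlier nodes. In a gadget it needs as parents those four nodes, five tags, the pointer and the switch, which is at most $k$ nodes. In the yes run, $S$ is uniform on a product set, so a bit of $S$ needs only the switch, the pointer and the earlier bits of its coordinate in $[q]$. In the no run, a right terminal in $M$ needs only the switch. A right terminal in $(S,U)$ is the XOR of its $k+1$ partners, whatever the value of the switch. \qed

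\subsection{Sample Complexity to Distinguish the Two Cases (Lemma~\ref{lem:indist})}

We first compare $L$ samples of one random yes instance with $L$ samples of one random no instance. The tags have the same law in both cases, and we condition on them. Call a node $z$ \emph{exposed} if two of the samples have the same tag $\tau_z$. Nodes are exposed independently, each with probability at most $1/(4g_0)$. So, except with probability $4^{-L}$, fewer than $L$ nodes are exposed, and their owners form a set $I\subsetneq[L]$.

Since the tables are uniform, the masked values of the unexposed nodes are uniform and independent of everything else observed. The rest is a randomized function of the unmasked nodes owned by $I$ and by the terminals. The shares $(\kappa_i)_{i\in I}$ are uniform, and independent of $X$ and of the values of the terminals. By Lemma~\ref{lem:privacy}, the observation is therefore obtained from the values of the terminals by the same randomized map in both cases. By Fact~\ref{fact:runs}(a) and Lemma~\ref{lem:sets}, the two laws are within total variation $4^{-L}+L2^{-L}+2e^{-L}\le2L2^{-L}$.

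Now take $2^{k'}/\alpha$ samples from $P_{\rm yes}$ or $P_{\rm no}$. The switches and pointers have the same law in both cases. Each of the at most $2^kn$ instances is sampled a binomial number of times with mean $1$, which exceeds $L$ with probability at most $1/L!$. The instances are independent, so the total variation distance is at most $2^kn(1/L!+2L2^{-L})\le1/10$. \qed

\subsection{Degree-$k$ Bayes Nets Are Far from $P_{\rm no}$ (Lemma~\ref{lem:far})}

We treat one gadget first, and then show that the distances accumulate.

\begin{lemma}\label{lem:one}
If $\mu$ is a no gadget and $Q$ is a degree-$k$ Bayes net on its nodes, then $\dH^2(\mu,Q)\gtrsim\alpha/g^4$.
\end{lemma}

\begin{proof}
Let $\mu^+$ be the gadget with the same instances, but with the reference run in place of the no run. Any $k+1$ nodes involve at most $k+1<L$ parties and at most $k+1$ terminals. By Lemma~\ref{lem:privacy} and Fact~\ref{fact:runs}(b), $\mu$ and $\mu^+$ have the same marginal on these nodes. The entropy of a masked transcript is that of the input plus a fixed number of uniform bits. Hence $\Ent(\mu^+)\ge\Ent(\mu)+\alpha$.

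Let $\Pi_i$ be the parent sets of $Q$, and put $F(\nu):=\sum_i\Ent_\nu(x_i\mid x_{\Pi_i})$. We have $F(\nu)\ge\Ent(\nu)$ for every $\nu$, with equality for $\nu=Q$. Since $F$ depends only on marginals on $k+1$ nodes,
\[
F(\mu)=F(\mu^+)\ge\Ent(\mu^+)\ge\Ent(\mu)+\alpha.
\]
Let $\delta:=\TV(\mu,Q)$. The function $F-\Ent$ is a signed sum of $2g+1$ entropies. By Fano's inequality, each of them differs between $\mu$ and $Q$ by at most $\delta(g+\log_2(e/\delta))$. As $\log(1/\alpha)\le L\le g$, we get $\delta\gtrsim\alpha/g^2$. Finally, with $h:=\dH(\mu,Q)$, Cauchy--Schwarz gives $\delta\le\sum_{x\ne0}|\mu(x)-Q(x)|\lesssim h\sqrt\alpha+h^2$.
\end{proof}

Let $Q\in\cB_k$ be a distribution on all $n$ nodes. Join two gadgets if a node of one is a parent of a node of the other. The average degree of this graph is at most $2gk$, so it has an independent set $\mathcal J$ of size $\Omega(n/g^3)$. Write $x$ for the variables of the gadgets in $\mathcal J$ and $y$ for the rest, so that $P_{\rm no}(x,y)=P_1(x)P_2(y)$.

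Factor $Q(x,y)=Q_1(x;y)Q_2(y;x)$, where $Q_1$ and $Q_2$ are the products of the tables of the nodes in $x$ and in $y$. By acyclicity, each factor is a probability distribution in its first argument. By the choice of $\mathcal J$, for every $y$ the distribution $Q_1(\cdot\,;y)$ is a product of degree-$k$ Bayes nets, one on each gadget of $\mathcal J$.

Put $A:=\sqrt{Q_1/P_1}$ and $B:=\sqrt{Q_2/P_2}$, and take expectations under $P_{\rm no}$. We have $\E B^2\le1$ and $\E A^2B^2\le1$, and Lemma~\ref{lem:one} gives $\E A\le\exp(-\Omega(|\mathcal J|\alpha/g^4))$. By H\"older's inequality,
\[
1-\dH^2(P_{\rm no},Q)=\E AB\le(\E A)^{1/2}(\E B^2)^{1/4}(\E A^2B^2)^{1/4}\le e^{-\Omega(n\alpha/g^7)}\le1-\eps,
\]
provided $C_4$ is large. Since $\TV\ge\dH^2$, this proves Lemma~\ref{lem:far}. \qed

\section{Upper Bounds for Sparse Properties}\label{sec:sparse}

It remains to prove the upper bounds of Theorem~\ref{thm:k}.

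\begin{theorem}\label{thm:sparse}
Let $k\le d$. Every family $\cH$ of degree-$k$ DAGs can be tested (a)~with $\tilde O(2^{(d+k)/2}n/\eps^2)$ samples, and (b)~with $\tilde O(2^{\max(k,d/2)}n^2/\eps^2)$ samples.
\end{theorem}

For part (a), set
\[
\kappa:=2^{(k-d)/2},\qquad\beta:=\frac{\kappa\eps^2}L,\qquad m:=\frac{L^4\kappa D}{\eps^2},\qquad a_0\asymp\frac{\eps^2}{L^2D},
\]
where $a_0$ is a power of two. Note that $ma_0\asymp\kappa L^2$. The numbers $a_0,2a_0,4a_0,\dots,1$ are called \emph{levels}, and there are at most $L$ of them.

Apply Theorem~\ref{thm:birge} to the Bayes nets on graphs of $\cH$ whose table entries lie on a grid in $(0,1)$ of mesh $\beta/(nL)$. With $\tilde O(2^kn/\beta)=\tilde O(m)$ samples we get such a Bayes net $Q$, which satisfies $\dH^2(P,Q)\le\beta$ if $P$ has the property. So it suffices to accept when $\dH^2(P,Q)\le\beta$ and to reject when $\TV(P,Q)\ge\eps$. We do this with two tests, each using $\tilde O(m)$ fresh samples.

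\subsection{The first test: masses of rare configurations}

A \emph{list} is a sequence of at most $n$ entries $(\Pi,a)$, where $\Pi$ is a set of at most $d$ nodes and $a$ is a level. Process the entries in order. For each assignment $\pi$ to $\Pi$, the entry $(\Pi,a)$ considers the event
\begin{equation}\label{eq:event}
\{x_\Pi=\pi\}\setminus\bigcup\{\text{events removed by earlier entries of level at least }a\},
\end{equation}
and \emph{removes} it if its $Q$-mass is at most $a$. Let $\cP_a$ be the family of events removed by entries of level $a$, and let $s_a$ be the number of entries of level at least $a$. Then $\cP_a$ consists of at most $2^ds_a$ disjoint events, and it depends only on those $s_a$ entries. Put
\[
m_a:=\min(m,1/a),\qquad f_a(y):=1-e^{-m_ay},\qquad\Delta_a:=\sum_{E\in\cP_a}\big(f_a(P(E))-f_a(Q(E))\big)^2 .
\]

\begin{lemma}\label{lem:lists}
There is a test using $\tilde O(m)$ samples such that, with probability $0.99$, it passes if $\dH^2(P,Q)\le\beta$, and it passes only if
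\begin{equation}\label{eq:lists}
\Delta_a\lesssim m_a\big(\beta+2^{d/2}La\,s_a\big)\qquad\text{for every list and every level $a$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $|f_a(y)-f_a(y')|\le\sqrt{m_a}\,|\sqrt y-\sqrt{y'}|$, the condition $\dH^2(P,Q)\le\beta$ implies $\Delta_a\le2m_a\beta$. For each level, draw two independent samples of Poisson size with mean $m_a$, and let $I_E,I_E'$ indicate whether they meet $E$. Then
\[
\hat\Delta_a:=\sum_{E\in\cP_a}\big(I_E-f_a(Q(E))\big)\big(I_E'-f_a(Q(E))\big)
\]
has mean $\Delta_a$, and its terms are independent and lie in $[-1,1]$. Its variance is at most $\sum_E(f_a(P(E))+f_a(Q(E)))^2\le2\Delta_a+8\cdot2^ds_a(m_aa)^2$. We have $2^{d/2}m_aa\ge1$, so Bernstein's inequality gives
\[
|\hat\Delta_a-\Delta_a|\le\Delta_a/2+O(m_a2^{d/2}La\,s_a)
\]
except with probability $e^{-2s_aL}$. There are at most $e^{sL}$ lists of length $s\ge1$, so this holds for all lists and levels at once. The test passes if every $\hat\Delta_a$ is at most a large constant times the right side of \eqref{eq:lists}.
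\end{proof}

With $O(Lm)$ further samples and a Chernoff bound, we also label every event $\{x_\Pi=\pi\}$ with $|\Pi|\le d$ as \emph{light} or \emph{heavy}. With probability $0.99$, the light events have $P$-mass at most $1/m$, and the heavy ones have $P$-mass at least $1/(4m)$, which is estimated within a factor $2$.

Now fix a degree-$d$ DAG, with its nodes numbered in a topological order. A \emph{marking} assigns levels to some of the nodes. The parent sets of the marked nodes, with their levels, form a list. A \emph{cell} is a pair $c=(i,\pi)$, where $\pi$ is an assignment to $\Pi_i$. Let $E_{c,a}$ be the event \eqref{eq:event} that node $i$ would consider for $\pi$ if it had level $a$. This event grows with $a$, is determined by $x_{<i}$, and depends only on the marks of the nodes before $i$. We give each cell an event $E_c$ and a weight $w_c$.
\begin{itemize}
\item If $\{x_{\Pi_i}=\pi\}$ is heavy, then $E_c$ is this event and $1/w_c$ is its estimated mass.
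\item Otherwise, let $a(c)$ be the smallest level with $Q(E_{c,a})\le a$, and let $E_c:=E_{c,a(c)}$. If $a(c)=a_0$, put $w_c:=0$. If not, then $a(c)/2<Q(E_c)\le a(c)$, and we put $w_c:=1/a(c)$.
\end{itemize}
Let $\mu_c:=P(E_c)$. A cell is \emph{good} if $1/4\le w_c\mu_c\le2$, and \emph{bad} if it is not good and $w_c>0$. Heavy cells are good. Let $B$ be the union of all removed events and of all $E_c$ with $w_c=0$.

\begin{lemma}\label{lem:marking}
If \eqref{eq:lists} holds, then some marking satisfies
\[
Q(B)\lesssim\eps^2/L,\qquad\sum_{c\text{ bad}}\mu_c\lesssim\eps^2/L,\qquad\sum_c(w_c\mu_c)^2\lesssim D.
\]
\end{lemma}

\begin{proof}
Mark the nodes independently, giving level $a$ with probability $a_0/(2a)$. It suffices to prove the three bounds in expectation. First, $\E Q(B)\lesssim LDa_0\asymp\eps^2/L$.

Next, $\E s_a\le na_0/a$, so \eqref{eq:lists} gives $\E\Delta_a\lesssim m_a\beta$. Consider a light cell $c$ with $a(c)=a$. The event $E_c$ belongs to $\cP_a$ if the node of $c$ gets level $a$, and this mark is independent of $a(c)$ and $E_c$. Both $\mu_c$ and $Q(E_c)$ lie in $[0,1/m_a]$, where $f_a'\ge m_a/e$. Therefore
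\[
\E\sum_{c:\,a(c)=a}(\mu_c-Q(E_c))^2\lesssim\frac a{a_0}\cdot\frac{\E\Delta_a}{m_a^2}\lesssim\frac{a\beta}{a_0m_a}.
\]
If $c$ is bad, then $(\mu_c-Q(E_c))^2\gtrsim\max(a,\mu_c)^2\ge a\mu_cm/m_a$, where we used $\mu_c\le1/m$. So the bad cells of level $a$ have expected total mass $O(\beta/(a_0m))=O(\eps^2/L^3)$, which gives the second bound. A cell of level $a$ with $w_c\mu_c>2$ has $m_a=m$ and $(w_c\mu_c)^2\lesssim(\mu_c-Q(E_c))^2/a^2$. Such cells contribute $O(\beta/(a_0^2m))=O(D/L)$ per level, and all other cells contribute at most $4D$ in total.
\end{proof}

\subsection{The second test: predicting better than $Q$}

Draw $M:=Lm$ \emph{training} samples. Let $N_c$ count those in $E_c$, and let $\hat p_c$ be the empirical law of $x_i$ among them, where $i$ is the node of $c$. Let $\rho:=c_1\kappa$ for a small constant $c_1$, and $\lambda_c:=\min(1/36,\ \rho w_cN_c/M)$. Define
\[
R(x):=\prod_{c=(i,\pi):\ x\in E_c}\left(1-\lambda_c+\lambda_c\frac{\hat p_c(x_i)}{Q(x_i\mid x_{<i})}\right),\qquad\phi:=\frac{R-1}{R+1}.
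\]
Since $E_c$ is determined by $x_{<i}$, we have $\E_QR=1$. Bounded transforms of likelihood ratios like $\phi$ are taken from the theory of robust tests \cite{BB18}.

\begin{lemma}\label{lem:witness}
Suppose that $P$ is Markov with respect to the DAG, that $\TV(P,Q)\ge\eps$, and that the marking is as in Lemma~\ref{lem:marking}. Then $\E_P\phi\gtrsim\kappa\eps^2$ with probability $0.9$ over the training samples.
\end{lemma}

\begin{proof}
Let $h_i^2$ be as in Lemma~\ref{lem:chain}. Let $A(x)$ be the sum of $h_i^2(x)$ over the good cells $c=(i,\pi)$ with $x\in E_c$, and put $\sigma:=\E_P\min(1,A)$.

\smallskip
\noindent\textit{Step 1: $\sigma\gtrsim\eps^2$.} Reading $x$ in order, stop just before node $i$ if the earlier terms of $A$ sum to at least $1$, or if $x$ lies in $E_c$ for no good cell $c$ of node $i$. Let $Q'$ use the conditionals of $Q$ until the stop, and those of $P$ afterwards. By Lemma~\ref{lem:chain}, $\TV(P,Q')\lesssim\sqrt\sigma$. Stops of the first kind have $P$-probability at most $\sigma$. Stops caused by $x\in E_c$ with $c$ bad have $P$-probability $O(\eps^2/L)$. The remaining stops form a subset of $B$ that has the same mass under $Q'$ and $Q$. Where there is no stop, $Q'=Q$. Hence
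\[
\eps\le\TV(P,Q)\le2\TV(P,Q')+\sigma+Q(B)+O(\eps^2/L)\lesssim\sqrt\sigma+\eps^2/L .
\]

\noindent\textit{Step 2: one factor of $R$.} Fix $c=(i,\pi)$ and a prefix $x_{<i}$ in $E_c$, and write $\lambda=\lambda_c$. Let $p$ and $q$ be the laws of $x_i$ given $x_{<i}$ under $P$ and $Q$. By the Markov property, $p$ depends only on $c$. Put
\[
\xi:=\hat p_c-p,\qquad\tilde q:=\max(q,p/4),\qquad y:=p/\tilde q\in[0,4],\qquad J:=\sum p(y-1),
\]
where sums run over the two values of $x_i$, and $\xi:=0$ if $N_c=0$. We have $J=\sum[p(y-1)-(p-q)]$, whose terms equal $(p-q)^2/q$ if $p\le4q$, and $2p+q$ otherwise. Comparing term by term,
\[
2h_i^2\le J\le18h_i^2,\qquad\sum p(y-1)^2\le\tfrac92J .
\]
The factor $R_i$ of $R$ at node $i$ is at least $1+z$, where $z:=\lambda(y-1)+\lambda\xi/\tilde q\ge-\lambda$. Using $1/(1+z)\le1-z+2z^2$ and $\lambda\le1/36$, we get
\[
\E_P[1/R_i\mid x_{<i}]\le1-\lambda J+18\lambda^2J-\Xi_i+W_i\le\exp(-\lambda h_i^2-\Xi_i+W_i),
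\]
where $\Xi_i:=\lambda\sum\xi(y-1)$ and $W_i:=64\lambda^2\sum\xi^2/p$ (with $0/0=0$). Let $S$, $\Xi$ and $W$ be the sums of $\lambda_ch_i^2$, $\Xi_i$ and $W_i$ over the cells with $x\in E_c$. Then $Y:=e^{S+\Xi-W}/R$ satisfies $\E_PY\le1$.

\smallskip
\noindent\textit{Step 3: a lower bound on $\phi$.} Let $T(t):=\tanh(t/2)$ and $l:=-\log Y$, so that $\phi=T(l+S+\Xi-W)$. We have $T'=(1-T^2)/2$, $|T''|\le1/4$, and $T(l)\ge(1-Y)/2+T(l)^2/2$. So for every real $\delta$,
\[
T(l+\delta)\ge\frac{1-Y}2+\frac\delta2+\frac{T(l)^2(1-\delta)}2-\frac{\delta^2}8\ge\frac{1-Y}2+\frac\delta2-\frac{\delta^2}4 .
\]
Take $\delta=\min(S,1/2)+\Xi$. Since $T$ is increasing and $\frac12$-Lipschitz,
\begin{equation}\label{eq:phi}
\E_P\phi\ge\tfrac14\E_P\min(S,1/2)+\tfrac12\E_P\Xi-\tfrac12\E_P[\Xi^2+W].
\end{equation}

\noindent\textit{Step 4: the signal.} For a good cell let $\sigma_c:=\E_P[\one_{E_c}h_i^2/\max(1,A)]\le\mu_c$. These numbers sum to $\sigma$, and $\E_P\min(S,1/2)\ge\sum_{c\text{ good}}\lambda_c\sigma_c$. With probability $0.99$, all cells have $N_c\le2M\mu_c+3L$. Since $w_c\le\max(8m,1/a_0)$, no good cell then reaches the cap $1/36$, and so $\lambda_c\ge\rho N_c/(4M\mu_c)$. The sum $\sum_{c\text{ good}}N_c\sigma_c/\mu_c$ consists of $M$ i.i.d.\ terms in $[0,n]$ with mean $\sigma$. As $M\sigma\gtrsim Ln$, it is at least $M\sigma/2$ with probability $0.99$. In that case $\E_P\min(S,1/2)\ge\rho\sigma/8$.

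\smallskip
\noindent\textit{Step 5: the noise.} Write $\mathbf E$ for expectation over the training samples, and reveal them one coordinate at a time. Given the coordinates before $i$, the numbers $N_c$ and $\lambda_c$ of the cells of node $i$ are fixed. Their errors $\xi$ are then independent and centered, and $\sum\xi\psi$ has variance at most $\sum p\psi^2/N_c$ for any fixed function $\psi$. So the contributions of different cells to $\Xi(x)$, and to $\E_P\Xi$, are uncorrelated. Also $\mathbf E[\lambda_c^2/N_c]\le\rho^2w_c^2\mu_c/M$. Hence
\begin{align*}
\mathbf E\,\E_P[\Xi^2+W]&\lesssim\frac{\rho^2}M\sum_c(w_c\mu_c)^2\lesssim\frac{\rho^2D}M\lesssim\frac{\rho\sigma}{L^5},\\
\mathbf E(\E_P\Xi)^2&\lesssim\frac{\rho^2}M\sum_c(w_c\mu_c)^2\,\E_P[\one_{E_c}h_i^2]\lesssim\frac{\rho^2}M\Big(n\sigma+\frac Dm\Big)\lesssim\frac{(\rho\sigma)^2}{L^5}.
\end{align*}
In the second line we first used Cauchy--Schwarz within each $E_c$. We then used $\E_PA\le n\sigma$ for the good cells and $\mu_c\le1/m$ for the others, and finally $\kappa^2D\ge n$. By Markov's inequality, with probability $0.99$ the last two terms of \eqref{eq:phi} are together at least $-\rho\sigma/64$. Thus $\E_P\phi\ge\rho\sigma/64$.
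\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
Reject if the first test fails. Otherwise form $\phi$ for each of the at most $e^{nL}$ choices of an ordered DAG and a marking. Take $O(nL/\beta)=\tilde O(m)$ fresh samples, and reject if some $\phi+\phi^2/16$ has empirical mean above $14\beta$. By Bernstein's inequality, with probability $0.99$ each of these means is within $\beta+\E_P\phi^2/16$ of its expectation.
\begin{itemize}
\item \textit{Completeness.} Let $\dH^2(P,Q)\le\beta$, so that the first test passes. From $\phi+\phi^2/2\le(R-1)/2$ we get $\E_Q[\phi+\phi^2/2]\le0$. With $\Sigma:=\E_P\phi^2+\E_Q\phi^2$, Cauchy--Schwarz gives
\[
\E_P\phi+\Sigma/4\le(\E_P-\E_Q)[\phi+\phi^2/4]\le\tfrac52\sqrt{\beta\Sigma}\le\Sigma/8+13\beta .
\]
So $\E_P\phi+\E_P\phi^2/8\le13\beta$ for every $\phi$, and we accept.
\item \textit{Soundness.} Let $\TV(P,Q)\ge\eps$, and suppose that the first test passes. By Lemmas~\ref{lem:marking} and~\ref{lem:witness}, applied to a graph of $P$, some empirical mean is at least $\Omega(\kappa\eps^2)-\beta>14\beta$, and we reject.\qedhere
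\end{itemize}
\end{proof}

\subsection{The exponent $\max(k,d/2)$}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
As in \cite{ABCY23}, we learn in $\chi^2$ on most of the space. Compute the pilot estimate of Section~\ref{sec:ub} for degree $k$, with the same $L$ and with $\gamma:=\eps^2/(nL^3)$. This takes $\tilde O(2^kn^2/\eps^2)$ samples, and \eqref{eq:small} and Lemma~\ref{lem:lin} hold with the same proofs. Let $\eta^2:=\eps^2/(nL)$. For $H\in\cH$, write $Q^\circ:=Q_H(\cdot\mid\cE_H)$, and let $Q^\circ_G$ be the Bayes net on $G$ whose tables are conditionals of $Q^\circ$. Accept if some $H$ passes three checks.
\begin{enumerate}
\item $Q_H(\cE_H)\ge1-\eps/10$.
\item For every set $S$ of $d+1$ nodes, the test of Theorem~\ref{thm:dkw} accepts the marginal of $P(\cdot\mid\cE_H)$ on $S$ against that of $Q^\circ$.
\item For every degree-$d$ DAG $G$, the empirical frequency of $\{Q^\circ>Q^\circ_G\}$ is within $\eps/5$ of its $Q^\circ$-mass.
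\end{enumerate}
We repeat the tests of check 2 $O(nL)$ times and take majorities. Then $\tilde O(2^{d/2}n^2/\eps^2)$ fresh samples suffice to make all of them correct, and all frequencies accurate to $\eps/10$, with probability $0.99$.

Suppose that $P\in\cM(H)$. By Lemma~\ref{lem:lin} and \eqref{eq:small}, $\sum_{\cE_H}(P\one_{\cN^c}-Q_H)^2/Q_H\lesssim L\gamma$. It follows that $Q_H(\cE_H^c)$ and $\TV(P,Q^\circ)$ are $O(\sqrt{L\gamma})$, and that $d_{\chi^2}(P(\cdot\mid\cE_H\setminus\cN),Q^\circ)\lesssim L\gamma=\eta^2/L$. With probability $0.99$ no sample falls in $\cN$, so $H$ passes.

Conversely, suppose that $H$ passes, and let $G$ be a graph of $P$. By check 2 and \eqref{eq:small}, the marginals of $P$ and $Q^\circ$ on each set $\Pi_i\cup\{i\}$ are at Hellinger distance $O(\eta)$. By the triangle inequality, $\E_Ph_i^2\lesssim\eta^2$ for the pair $(P,Q_G^\circ)$. Lemma~\ref{lem:chain} then gives $\TV(P,Q_G^\circ)\le\eps/10$, and check 3 gives $\TV(Q^\circ,Q_G^\circ)\le2\eps/5$. With check 1, $\TV(P,Q_H)<\eps$.
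\end{proof}

\begin{thebibliography}{CDKS20}\small
\bibitem[ABCY23]{ABCY23} V. Arora, A. Bhattacharyya, C. L. Canonne, and J. Q. Yang. Near-optimal degree testing for Bayes nets. arXiv:2304.06733, 2023.
\bibitem[ADK15]{ADK15} J. Acharya, C. Daskalakis, and G. Kamath. Optimal testing for properties of distributions. In \emph{NeurIPS}, 2015.
\bibitem[BB18]{BB18} Y. Baraud and L. Birg\'e. Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.}, 2018.
\bibitem[BCY22]{BCY22} A. Bhattacharyya, C. L. Canonne, and J. Q. Yang. Independence testing for bounded degree Bayesian networks. In \emph{NeurIPS}, 2022. arXiv:2204.08690.
\bibitem[Ben73]{Bennett73} C. H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Dev.}, 1973.
\bibitem[Bir06]{Birge06} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2006.
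\bibitem[BT08]{BT08} B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.}, 2008.
\bibitem[Bur73]{Burkholder73} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1973.
\bibitem[CDKS18]{CDKS18} C. L. Canonne, I. Diakonikolas, D. M. Kane, and A. Stewart. Testing conditional independence of discrete distributions. In \emph{STOC}, 2018.
\bibitem[CDKS20]{CDKS20} C. L. Canonne, I. Diakonikolas, D. M. Kane, and A. Stewart. Testing Bayesian networks. \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem[CJKL22]{CJKL22} C. L. Canonne, A. Jain, G. Kamath, and J. Li. The price of tolerance in distribution testing. In \emph{COLT}, 2022.
\bibitem[CPSY26]{CPSY26} C. L. Canonne, Y. Pote, J. Scarlett, and J. Q. Yang. Entropy equivalence testing. arXiv:2605.23225, 2026.
\bibitem[CY24]{CY24} C. L. Canonne and J. Q. Yang. Entropy testing and its application to testing Bayesian networks. In \emph{NeurIPS}, 2024.
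\bibitem[DDF14]{DDF14} A. Duc, S. Dziembowski, and S. Faust. Unifying leakage models: from probing attacks to noisy leakage. In \emph{EUROCRYPT}, 2014.
\bibitem[DKW18]{DKW18} C. Daskalakis, G. Kamath, and J. Wright. Which distribution distances are sublinearly testable? In \emph{SODA}, 2018.
\bibitem[DP17]{DP17} C. Daskalakis and Q. Pan. Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. In \emph{COLT}, 2017.
\bibitem[GMW87]{GMW87} O. Goldreich, S. Micali, and A. Wigderson. How to play any mental game. In \emph{STOC}, 1987.
\bibitem[ISW03]{ISW03} Y. Ishai, A. Sahai, and D. Wagner. Private circuits: securing hardware against probing attacks. In \emph{CRYPTO}, 2003.
\bibitem[Jay09]{Jayram09} T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. In \emph{RANDOM}, 2009.
\bibitem[LM19]{LM19} G. Lugosi and S. Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 2019.
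\bibitem[NLL19]{NLL19} M. Neykov, J. Lu, and H. Liu. Combinatorial inference for graphical models. \emph{Ann. Statist.}, 2019.
\bibitem[SST25]{SST25} J. Seyfried, S. Sen, and M. Tomamichel. Testing (conditional) mutual information. ECCC TR25-076, 2025.
\bibitem[VV11]{VV11} G. Valiant and P. Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.
\bibitem[WY16]{WY16} Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inf. Theory}, 2016.
\bibitem[Zha12]{Zhandry12} M. Zhandry. How to construct quantum random functions. In \emph{FOCS}, 2012.
\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app:deferred}

\subsection{Proof of Lemma~\ref{lem:chain}}

Let $\sigma:=\E_P\sum_ih_i^2$; we may assume $\sigma\le1$. Define $\zeta_i$ by $(1+\zeta_i)^2=Q(x_i\mid x_{<i})/P(x_i\mid x_{<i})$ and $\zeta_i\ge-1$. Under $P$, given $x_{<i}$, it has mean $-h_i^2$ and second moment at most $2h_i^2$. So $\E_P\sum_i\zeta_i^2\le2\sigma$ and $\E_P|\sum_i\zeta_i|\le\sigma+\sqrt{2\sigma}$. We also have
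\[
1-\prod_i(1+\zeta_i)\le\Big|\sum_i\zeta_i\Big|+4\sum_i\zeta_i^2.
\]
This is trivial if some $|\zeta_i|>1/2$, and otherwise follows from $1+\zeta\ge e^{\zeta-\zeta^2}$. Hence $\TV(P,Q)=\E_P(1-Q/P)_+\le2\E_P(1-\sqrt{Q/P})_+\lesssim\sqrt\sigma$. \qed

\subsection{Proof of Lemma~\ref{lem:mean}}

Split $m$ samples into $B$ batches, where $B$ is a large constant times $u$, and let $v_1,\dots,v_B$ be the batch means. Let $r$ be a large constant times $\sqrt{(K+B)/m}$. With probability $1-e^{-u}/2$, both of the following hold.
\begin{enumerate}
\item[(a)] For every unit vector $w$, fewer than $B/2$ batches have $\langle v_j-\mu,w\rangle>r$.
\item[(b)] At least $3B/4$ batches are \emph{typical}, meaning that $|\langle v_j-\mu,\mu\rangle|\lesssim\|\mu\|_2\sqrt{B/m}$.
\end{enumerate}
Part (b) follows from the inequalities of Chebyshev and Hoeffding. For (a) we follow \cite{LM19}. Let $\psi(t):=\min(1,t_+/r)$. By symmetrization and contraction, $\E\sup_w\frac1B\sum_j\psi(\langle v_j-\mu,w\rangle)\lesssim(\sqrt{B/m}+\sqrt{K/m})/r$. So this expectation is at most $1/4$, and McDiarmid's inequality applies.

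For each set $A$ of at least $B/2$ batches, let $z_A$ be the point of least norm in the convex hull of their means. By (a) and the separation theorem, this hull comes within distance $r$ of $\mu$, so $\|z_A\|_2\le\|\mu\|_2+r$. With $m$ fresh samples, the univariate median of means gives estimates $T_A$ of $\langle z_A,\mu\rangle$ with error $O(\|z_A\|_2\sqrt{B/m})$, for all $A$ at once, with probability $1-e^{-u}/2$. Let
\[
T:=\min_{|A_0|\ge3B/4}\ \max_{A\subseteq A_0,\ |A|\ge B/2}T_A .
\]
If $A$ consists of typical batches, then $|T_A-\|\mu\|_2^2|\lesssim(\|\mu\|_2+r)\sqrt{B/m}$. The same bound holds for $T$, because one may take $A_0$ to be the set of typical batches, and every $A_0$ contains $B/2$ typical batches. If $m$ is a large constant times $(\sqrt{Ku}+u)/\eta^2$, the error is at most $(\eta\|\mu\|_2+\eta^2)/4$. It then suffices to compare $T$ with $2\eta^2$. \qed

\subsection{An $\tilde\Omega(2^{d/2}n/\eps^2)$ Lower Bound}\label{app:lb}

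We adapt the mixture of trees of \cite{BCY22}, which builds on \cite{CDKS20}. The new point is that the instances are far from all of $\cB_{d-1}$. The uniform distribution $U$ is Markov with respect to every DAG, so the following statement completes the proofs of Theorems~\ref{thm:main}, \ref{thm:k} and~\ref{thm:lb}.

\begin{theorem}
Let $n/d$ and $1/\eps$ exceed a large constant. Distinguishing $U$ from the degree-$d$ Bayes nets that are $\eps$-far from $\cB_{d-1}$ requires $\Omega(2^{d/2}n/(d\eps^2))$ samples.
\end{theorem}

\begin{proof}
We use bits in $\{\pm1\}$. Let $N:=\lfloor n/(d+1000)\rfloor$ and $\delta:=C_5\eps/\sqrt N$ for a large constant $C_5$, so that $N\delta^2\le1/4$. There are \emph{anchor} bits $a_1,\dots,a_{1000N}$ and, for each $j\in[N]$, a pointer $y_j\in\{\pm1\}^{d-1}$ and a bit $b_j$. Any remaining bits are uniform. Draw uniformly random functions $\sigma\colon[N]\to[1000N]$ and $\theta_j\colon\{\pm1\}^{d-1}\to\{\pm1\}$, and let
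\[
P:=U\cdot\prod_j(1+\delta g_j),\qquad g_j:=\theta_j(y_j)\,a_{\sigma(j)}\,b_j .
\]
Giving $b_j$ the parents $y_j$ and $a_{\sigma(j)}$ shows that $P\in\cB_d$.

\smallskip
\noindent\textit{Indistinguishability.} For an independent copy $(\sigma',\theta')$, let $\xi_j$ be the average of the $2^{d-1}$ signs $\theta_j(y)\theta_j'(y)$. Then $1+d_{\chi^2}(\E P^{\otimes m},U^{\otimes m})=\E(1+\tau)^m\le\E e^{m\tau}$, where
\[
1+\tau=\E_a\prod_j\big(1+\delta^2\xi_j\,a_{\sigma(j)}a_{\sigma'(j)}\big).
\]
Consider the multigraph with edges $\{\sigma(j),\sigma'(j)\}$, and let $Z$ be the number of edges that lie on a cycle, loops included. When the product is expanded, only edge sets with all degrees even survive. So, given $\sigma$ and $\sigma'$, the variable $\tau$ is a centered function of $2^{d-1}Z$ independent signs, each of which changes it by $O(2^{-d}\delta^2)$. By McDiarmid's inequality, $\E[e^{m\tau}\mid\sigma,\sigma']\le e^Z$ if $m$ is a small constant times $2^{d/2}/\delta^2$. The $Z$ edges span at most $Z$ vertices, so for $z\ge1$,
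\[
\Pr[Z=z]\le\binom Nz\binom{1000N}z\Big(\frac z{1000N}\Big)^{2z}\le\Big(\frac{e^2}{1000}\Big)^z .
\]
The $\chi^2$ divergence is therefore below $0.03$, and the total variation distance is below $0.1$.

\smallskip
\noindent\textit{Distance.} The \emph{block} of $j$ consists of the $d+1$ variables of $g_j$. Call $j$ \emph{regular} if no other index uses the anchor $\sigma(j)$ and if, for every two variables of the block, the mixed second difference of $g_j$ in them is nonzero on at least a quarter of the inputs. The second condition has probability $\Omega(1)$. For large $d$ this follows from Hoeffding's inequality, since each difference is nonzero with probability at least $1/2$. For bounded $d$, note that it holds when $\theta_j$ is the parity function. By McDiarmid's inequality, with probability $0.99$ there are $\Omega(N)$ regular indices. We assume this.

Let $Q\in\cB_{d-1}$, number the nodes in a topological order of its graph, and put $s_i:=Q(x_i\mid x_{\Pi_i})/P(x_i\mid x_{<i})-1$. Let $j$ be regular, and let $v$ be the last node of its block. Under $P$ the block is independent of the other variables, so
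\[
P(x_v\mid x_{<v})=\tfrac12+\tfrac\delta4\big(g_j(x)-g_j(x^{\oplus v})\big),
\]
where $x^{\oplus v}$ is $x$ with bit $v$ flipped. One of the other $d$ nodes of the block is not a parent of $v$. Flipping it leaves $Q(x_v\mid x_{\Pi_v})$ unchanged, but changes the expression above by at least $\delta/2$ on a quarter of the inputs. Hence $P(|s_v|\ge\delta/4)\ge1/16$. Averaging over the regular indices, we find that $\sum_is_i^2\gtrsim N\delta^2$ with $P$-probability at least $1/32$.

Let $\eta:=\TV(P,Q)$. The products $R_i:=\prod_{l\le i}(1+s_l)$ form a martingale under $P$, with increments $R_{i-1}s_i$ and $\E_P|R_n-1|=2\eta$. By Doob's inequality, $\min_iR_i\ge1/2$ except with probability $4\eta$. Theorem~\ref{thm:burk} now gives $1/32\le4\eta+O(\eta/(\delta\sqrt N))$. Thus $\eta\gtrsim\delta\sqrt N=C_5\eps$, and $\eta\ge\eps$ if $C_5$ is large.
\end{proof}

\end{document}
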